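\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sys}{\operatorname{sys}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newenvironment{pf}{\par\noindent{\bf Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Systolic freedom without contractible Reeb orbits}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
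\noindent
The systolic ratio of a contact form compares the shortest period of its
Reeb flow with its volume. Zhang and Zhu asked whether this ratio is
bounded on dynamically convex domains in the cotangent bundle of the
two-torus. We show that it is unbounded, even among domains with no
contractible closed Reeb orbit. The same holds over every closed flat or
negatively curved manifold of dimension at least two, and the closed
geodesics up to any given length can be left untouched while the volume
tends to zero. We obtain similar results for contact structures with a
hypertight Anosov Reeb flow, or with a Reeb flow transverse to a Reebless
foliation. As an application, we disprove the conjecture of Zhang and Zhu
that ball-normalized capacities agree on systolically convex domains:
their ratio is unbounded.
\end{abstract}

\tableofcontents

\section{Introduction}

The systolic ratio of a contact form $\alpha$ on a closed manifold $M$ of
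dimension $2n+1\geq 3$ is
\[
\rho(\alpha)=\frac{\sys(\alpha)^{n+1}}{\vol(\alpha)},
\qquad \vol(\alpha)=\int_M\alpha\wedge(d\alpha)^n,
\]
where $\sys(\alpha)$ is the least period of a closed Reeb orbit. For
geodesic flows on a closed aspherical manifold it is bounded, by Gromov's
systolic inequality \cite{Gr}. For general contact forms it is unbounded
on every contact structure. This is due to Abbondandolo, Bramham,
Hryniewicz and Salom\~ao in dimension three \cite{ABHS1,ABHS2}, and to
Sa\u{g}lam in all dimensions \cite{Sag}. Their constructions rebuild the
flow along an open book, and do not exclude contractible closed orbits.

One would like to know which dynamical conditions restore a bound. For
domains in $T^*\T^2$, fibrewise convexity gives $\rho\leq 1/3$ \cite{ABT},
and $\rho\leq 1/4$ if the fibres are also centrally symmetric \cite{Sab}.
A forthcoming bound $\rho\leq 4/9$ for all products $\T^2\times A$ with $A$
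star-shaped is reported in \cite{ZZ}. These products have no contractible
closed Reeb orbits, so they are dynamically convex. Zhang and Zhu
\cite[\S1]{ZZ} asked whether $\rho$ is bounded on all dynamically convex
domains in $T^*\T^2$, in parallel with the corresponding problem in $\R^4$
\cite{ABHS3}. They also called a domain {\bf systolically convex} if it is
dynamically convex and has $\rho\leq 1/4$. As an analogue of the strong
Viterbo conjecture, they conjectured that all ball-normalized symplectic
capacities agree on such domains.

We answer the question and disprove the conjecture. The method works in all
dimensions. We fill almost all of $M$ with very long, very thin flow boxes
of the given Reeb flow, and insert in each box a plug which removes most of
its volume. Removing volume by a negative twist is the idea of
\cite{ABHS1,ABHS2}, and the boxes are a smooth version of the
Rokhlin--Kakutani towers of ergodic theory. Since the boxes are long, the
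new closed orbits are long. Since they are thin, the new closed orbits are
homotopic to pseudo-orbits of the original flow, and this controls their
homotopy classes.

The main results follow. The terminology is recalled in
Subsection~\ref{sub:contact}.

\begin{theorem}\label{thm:A}
Let $Q=Q_1\times Q_2$ be a Riemannian product of closed manifolds, with
$\dim Q\geq 2$ and $\dim Q_1\geq 1$. Assume that $Q_1$ is flat or has
negative sectional curvature, and that $Q_2$ has no contractible closed
geodesics ($Q_2$ may be a point). Then for all $\epsilon,L>0$ there is a
fibrewise star-shaped domain $X\subset T^*Q$ such that
\begin{itemize}
\item[(i)] no closed Reeb orbit on $\partial X$ is contractible in $T^*Q$;
\item[(ii)] the closed Reeb orbits of period at most $L$ are exactly the
closed geodesics of length at most $L$, with their lengths as periods;
\item[(iii)] $\vol(\partial X)<\epsilon$.
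\end{itemize}
In particular, the systolic ratio is unbounded on dynamically convex
domains in $T^*\T^2$.
\end{theorem}

\begin{pf} See Corollary~\ref{cor:free} and Proposition~\ref{prop:geod}.
\end{pf}

\begin{theorem}\label{thm:B}
Let $\alpha$ be a contact form on a closed manifold $M$. Assume either that
$\alpha$ is hypertight and its Reeb flow is Anosov, or that $\dim M=3$ and
the Reeb flow is transverse to a Reebless $C^2$ foliation. Then
$\ker\alpha$ is defined by hypertight contact forms of arbitrarily large
systolic ratio.
\end{theorem}

\begin{pf} See Corollary~\ref{cor:free} and Propositions~\ref{prop:anosov}
and~\ref{prop:foliation}.
\end{pf}

\begin{theorem}\label{thm:C}
The ratio of the Hofer--Zehnder capacity to the Gromov width is unbounded
on systolically convex domains in $T^*\T^2$.
\end{theorem}

\begin{pf} See Theorem~\ref{thm:cap}.
\end{pf}

\begin{remark}
Theorem~\ref{thm:A} covers every closed aspherical surface. Reeb flows
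transverse to foliations are constructed in \cite{Zu}. We do not treat
arbitrary hypertight forms. We also make no claim about the
Conley--Zehnder indices of the non-contractible orbits, which dynamical
convexity does not constrain.
\end{remark}

\subsection{Contact forms and star-shaped domains}\label{sub:contact}

We denote the Reeb flow of $\alpha$ by $\phi_t$. Volumes and null sets in
$M$ refer to $\alpha\wedge(d\alpha)^n$. Closed orbits and closed geodesics
are non-constant, and may be multiply covered.

\begin{definition}
A contact form is {\bf hypertight} if it has no contractible closed Reeb
orbit.
\end{definition}

Let $S^*Q$ be the unit cotangent bundle of a closed Riemannian manifold,
and let $\alpha$ be the restriction of the canonical form $p\,dq$ to
$S^*Q$. Its Reeb flow is the geodesic flow.

\begin{definition}
A {\bf fibrewise star-shaped domain} is a set
\[
X_f=\{\,r\xi\ :\ \xi\in S^*Q,\ 0\leq r\leq f(\xi)\,\}\subset T^*Q,
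\]
where $f$ is a smooth positive function on $S^*Q$. The map
$\xi\mapsto f(\xi)\xi$ identifies $(S^*Q,f\alpha)$ with
$(\partial X_f,p\,dq)$. Following \cite{ZZ}, such a domain in $T^*\T^2$ is
{\bf dynamically convex} if its boundary is hypertight, or if every
contractible closed Reeb orbit on its boundary has Conley--Zehnder index at
least $3$.
\end{definition}

We use Gray's stability theorem in the following form.

\begin{theorem}\label{thm:gray} (\cite[\S2.2]{Ge})
Let $\alpha_u$, $u\in[0,1]$, be a smooth path of contact forms on a closed
manifold. Then there is an isotopy $\Psi_u$, with $\Psi_0=\mathrm{id}$, such
that $\Psi_u^*\alpha_u=f_u\alpha_0$ for positive functions $f_u$. The
isotopy fixes every point at which $\alpha_u$ is independent of $u$.
\hfill$\blacksquare$
\end{theorem}

\subsection{Cycles of orbit segments}

Fix a Riemannian metric on $M$. The number $\delta>0$ is always smaller
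than its injectivity radius.

\begin{definition}
A {\bf $(\delta,T)$-cycle} is a finite, non-empty, cyclically ordered
sequence of orbit segments $\phi_{[0,t_i]}(x_i)$ such that
\[
t_i\geq T,\qquad \operatorname{dist}(\phi_{t_i}(x_i),x_{i+1})<\delta .
\]
We regard it as a loop by joining $\phi_{t_i}(x_i)$ to $x_{i+1}$ along the
shortest geodesic. These geodesics are the {\bf jumps} of the cycle. A
cycle {\bf lies in} a set $U$ if all its orbit segments do.
\end{definition}

Let $\Pi:M\to Y$ be a continuous map. We only need the identity of $M$ and
the projection $S^*Q\to Q$. A loop in $M$ is called {\bf essential} if its
image under $\Pi$ is not contractible.

\begin{definition}\label{def:chain}
An open $\phi$-invariant set $U$ is {\bf escaping} if, for some
$\delta,T>0$, every $(\delta,T)$-cycle lying in $U$ is essential. The form
$\alpha$ is {\bf chain hypertight} (with respect to $\Pi$) if all its
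closed orbits are essential, and $M$ is covered up to a null set by at most
countably many disjoint escaping sets.
\end{definition}

One escaping set does not suffice for a flat torus. There, many small jumps
can turn a geodesic all the way around and close it up to a contractible
polygon.

\subsection{Flow boxes}

On $\C^n$ put $s=\pi|z|^2$ and
$\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$. Let $B(a)=\{s\leq a\}$.

\begin{definition}
A {\bf box of length $\ell$} in $(M,\alpha)$ is an embedding of
$[0,\ell]\times B(a)$, for some $a>0$, which pulls $\alpha$ back to
$dt+\lambda$. Its {\bf bottom} and {\bf top} are the images of
$\{0\}\times B(a)$ and $\{\ell\}\times B(a)$.
\end{definition}

\begin{proposition}\label{prop:boxes}
Let $U\subset M$ be an open invariant set in which the periodic points form
a null set. Then for all $T,\delta,\eta>0$ there are finitely many disjoint
boxes in $U$, of length at least $T$ and with bottoms of diameter less than
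$\delta$, whose complement in $U$ has volume less than $\eta$.
\end{proposition}

\begin{pf} See Section~\ref{sec:app}.
\end{pf}

\section{Collapse of the contact volume}

\subsection{A radial plug}

The plugs of \cite{ABHS2,Sag} must keep the period of every closed orbit
above the length of the plug. We can afford to lose a large factor in the
crossing time, so a single radial twist is enough.

\begin{lemma}\label{lem:plug}
Let $P=[0,\ell]\times B(a)$ and $0<\kappa<1/2$. There is a smooth path of
contact forms $\beta_u$ on $P$, $u\in[0,1]$, with $\beta_0=dt+\lambda$, such
that
\begin{itemize}
\item[(a)] $\beta_u=\beta_0$ on a fixed neighbourhood of $\partial P$;
\item[(b)] every maximal Reeb trajectory of $\beta_u$ runs from the bottom
to the top, and takes time at least $\kappa\ell$ to do so;
\item[(c)] $\vol(P,\beta_1)\leq 2\kappa\vol(P,\beta_0)$.
\end{itemize}
\end{lemma}

\begin{pf}
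Choose a smooth function $\chi:[0,\ell]\to[0,1]$ vanishing near $0$ and
$\ell$. Choose a smooth function $g:[0,a]\to[0,1-\kappa]$, equal to
$1-\kappa$ near $0$ and vanishing near $a$. We arrange that
$\chi(t)g(s)=1-\kappa$ outside a subset of $P$ of volume at most
$\kappa\vol(P,\beta_0)$. Set
\[
h(s)=s\int_s^a\frac{g(\sigma)}{\sigma^2}\,d\sigma .
\]
Near $s=0$ this function is affine, so it is smooth on $[0,a]$. It vanishes
near $a$, and $h-sh'=g$. Define
\[
\beta_u=F\,dt+\lambda,\qquad F=1-u\chi(t)h(s).
\]
Then (a) holds, and $d\beta_u=F_s\,ds\wedge dt+d\lambda$. The identity
$n\,ds\wedge\lambda\wedge(d\lambda)^{n-1}=s\,(d\lambda)^n$ gives
\begin{equation}\label{eq:density}
\beta_u\wedge(d\beta_u)^n=G\,dt\wedge(d\lambda)^n,\qquad
G=F-sF_s=1-u\chi(t)g(s).
\end{equation}
Since $\kappa\leq G\leq 1$, each $\beta_u$ is a contact form. For $u=1$ we
have $G=\kappa$ outside the subset chosen above, which proves (c).

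Let $V$ be the generator of the circle action $z\mapsto e^{2\pi i\theta}z$.
It satisfies $\iota_Vd\lambda=-ds$, $\lambda(V)=s$ and $ds(V)=0$. Hence the
Reeb field of $\beta_u$ is
\[
G^{-1}(\partial_t-F_sV).
\]
It preserves $s$, and increases $t$ at a rate between $1$ and $1/\kappa$.
This proves (b).
\end{pf}

\subsection{Closed orbits after the collapse}

Both Theorem~\ref{thm:A} and Theorem~\ref{thm:B} rest on the next
statement, which does not assume hypertightness.

\begin{theorem}\label{thm:collapse}
Let $\alpha$ be a contact form on a closed manifold $M$ whose periodic
points form a null set. Let $U_1,\dots,U_k$ be disjoint open invariant
sets, and let
\[
\vol\Big(M\setminus\bigcup U_j\Big)<v\leq\vol(\alpha).
\]
Then for all $L,T,\delta>0$ there is a contact form $\alpha'=f\alpha$, with
$f>0$ and $f=1$ outside $\bigcup U_j$, such that
\begin{itemize}
\item[(a)] $\vol(\alpha')=v$;
\item[(b)] $\alpha'=\alpha$ near the closed orbits of $\alpha$ of period at
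most $L$, and $\alpha'$ has no other closed orbits of period at most $L$;
\item[(c)] every closed orbit of $\alpha'$ is either a closed orbit of
$\alpha$, or freely homotopic to a $(\delta,T)$-cycle of $\alpha$ lying in
one of the sets $U_j$.
\end{itemize}
\end{theorem}

\begin{pf}
Choose $\eta>0$ and $\kappa\in(0,1/2)$ such that
\[
\vol\Big(M\setminus\bigcup U_j\Big)+2\eta<v,\qquad
2\kappa\vol(\alpha)<\eta .
\]
The union $Z$ of the closed orbits of period at most $L$ is a compact
invariant null set. Apply Proposition~\ref{prop:boxes} to each
$U_j\setminus Z$. We get finitely many disjoint boxes, each contained in
one of these sets, which cover $\bigcup U_j$ up to volume $\eta$. We take
their lengths to be at least $\max(T,2L/\kappa)$, and their bottoms to have
diameter less than $\delta$.

Let $\alpha_u$ be the form equal to $\beta_u$ of Lemma~\ref{lem:plug} on
each box, and to $\alpha$ elsewhere. This is a smooth path of contact
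forms, with $\alpha_0=\alpha$ and $\vol(\alpha_1)<v$. Fix $u$ with
$\vol(\alpha_u)=v$. We first check (b) and (c) for $\alpha_u$.

Let $\gamma$ be a closed orbit of $\alpha_u$. If $\gamma$ misses all the
boxes, it is a closed orbit of $\alpha$ with the same period. Otherwise it
crosses a box from bottom to top, so its period is at least $2L$. Since the
boxes miss $Z$, this gives (b).

Suppose that $\gamma$ meets the boxes, and list its finitely many crossings
in cyclic order. In the coordinates of the corresponding box, the $i$-th
crossing goes from $(0,z_i)$ to $(\ell_i,z_i')$. Replace it by a path in
the bottom from $(0,z_i)$ to $x_i:=(0,z_i')$, followed by the segment
$[0,\ell_i]\times\{z_i'\}$. The box is contractible, so this does not
change the free homotopy class.

The segment $[0,\ell_i]\times\{z_i'\}$ is an orbit segment of $\alpha$. So
is the arc of $\gamma$ which continues it up to the next crossing. Together
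they form a segment $\phi_{[0,t_i]}(x_i)$ with $t_i\geq\ell_i\geq T$, ending
at the point $(0,z_{i+1})$ of the next bottom. This bottom contains
$x_{i+1}$ and lies in the contractible ball of radius $\delta$ about
$x_{i+1}$. We may therefore replace the path in the bottom by the shortest
geodesic, and we obtain a $(\delta,T)$-cycle of $\alpha$. The sets $U_j$
are disjoint and $\phi$-invariant, and each box lies in one of them. Hence
consecutive segments lie in the same $U_j$. This gives (c).

Finally put $\alpha'=\Psi_u^*\alpha_u$, with $\Psi_u$ as in
Theorem~\ref{thm:gray}. This diffeomorphism is isotopic to the identity,
and equals the identity outside the boxes. Thus (a), (b) and (c) pass to
$\alpha'$.
\end{pf}

\begin{corollary}\label{cor:free}
Let $\alpha$ be a chain hypertight form whose periodic points form a null
set. For all $L>0$ and $0<v\leq\vol(\alpha)$ there is a form
$\alpha'=f\alpha$ of volume $v$, all of whose closed orbits are essential,
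and which has the same closed orbits as $\alpha$ up to period $L$. In
particular, $\rho$ is unbounded on the hypertight forms defining
$\ker\alpha$.
\end{corollary}

\begin{pf}
Take finitely many of the escaping sets, so that their complement has
volume less than $v$. Choose $\delta$ and $T$ which work for all of them,
and apply Theorem~\ref{thm:collapse}. For the last statement, note that
$\sys(\alpha')\geq\min(\sys(\alpha),L)$ and let $v\to0$.
\end{pf}

\subsection{Chain hypertight flows}

\begin{proposition}\label{prop:anosov}
Suppose that the Reeb flow of $\alpha$ is Anosov, and that all its closed
orbits are essential. Then $\alpha$ is chain hypertight, and its periodic
points form a null set.
\end{proposition}

\begin{pf}
The shadowing theorem for Anosov flows \cite[Chapter 5]{FH} states that for
every $\epsilon>0$ there is $\delta>0$ such that every $(\delta,1)$-cycle
is, after reparametrization, uniformly $\epsilon$-close to a closed orbit.
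For small $\epsilon$ the two loops are freely homotopic, so $M$ itself is
escaping. All closed orbits are hyperbolic, so there are only countably
many of them.
\end{pf}

\begin{proposition}\label{prop:foliation}
Suppose that $\dim M=3$, and that the Reeb flow of $\alpha$ is transverse
to a Reebless $C^2$ foliation $\mathcal F$. Then some form $f\alpha$ is
chain hypertight with respect to $\mathrm{id}_M$, and has only countably
many closed orbits.
\end{proposition}

\begin{pf}
Transversality is an open condition, and non-degenerate forms are
$C^\infty$-dense among the forms $f\alpha$. So we may assume that $\alpha$
has only countably many closed orbits. Coorient $\mathcal F$ by the Reeb
field. By Novikov's theorem \cite{No}, no closed transversal to
$\mathcal F$ is contractible. This applies in particular to the closed
orbits.

If $\delta$ is small, each jump of a $(\delta,1)$-cycle can be absorbed by
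a $C^1$-small change of the last unit of time of the preceding segment. By
compactness of $M$, a single $\delta$ keeps all the changed segments
positively transverse to $\mathcal F$. Rounding the corners gives a closed
transversal homotopic to the cycle. Thus $M$ is escaping.
\end{pf}

\begin{proposition}\label{prop:geod}
Let $Q$ be as in Theorem~\ref{thm:A}. Then the canonical form on $S^*Q$ is
chain hypertight with respect to $S^*Q\to Q$, and its periodic points form
a null set.
\end{proposition}

\begin{pf}
By the Cartan--Hadamard theorem, $Q_1$ has no contractible closed
geodesics. A closed geodesic of $Q$ projects to a closed geodesic in at
least one factor. Hence all closed orbits are essential. It remains to find
the escaping sets and to show that the periodic points form a null set.

\smallskip
{\bf Step 1: $Q$ is negatively curved.} The geodesic flow is Anosov, and
Proposition~\ref{prop:anosov} applies.

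\smallskip
{\bf Step 2: $Q$ is flat.} Write $Q=\R^m/\Gamma$. By Bieberbach's theorem,
the linear parts of the elements of $\Gamma$ form a finite group
$H\subset O(m)$, and the translations in $\Gamma$ form a lattice. Give
$S^*Q=(\R^m\times S^{m-1})/\Gamma$ the quotient of the product metric.

Let $W\subset S^{m-1}$ be the interior of a Dirichlet fundamental domain
for $H$. By Vitali's theorem, $W$ is covered up to a null set by open
spherical caps $O_j$ of radius less than $\pi/3$, whose closures are
disjoint and lie in $W$. (For $m=1$, which is needed in Step 3, take the
two points of $S^0$.) Let $U_j$ be the image of $\R^m\times O_j$ in $S^*Q$.
These sets are open, invariant and disjoint, and their union has full
measure.

Take $\delta<1/2$, smaller than the distance between any two distinct
$H$-translates of $O_j$. Lift a $(\delta,1)$-cycle lying in $U_j$ to a path
starting in $\R^m\times O_j$. No jump can reach another translate of $O_j$,
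so all the lifted segments have their directions in $O_j$. Let $e$ be the
centre of $O_j$. The function $\langle q,e\rangle$ on $\R^m$ grows by more
than $1/2$ along each segment, and drops by less than $1/2$ along each
jump. The projection of the lifted path to $\R^m$ is therefore not closed,
and $U_j$ is escaping.

The direction of a closed geodesic is parallel to a lattice vector. Such
directions are countable, so they form a null set when $m\geq2$.

\smallskip
{\bf Step 3: $\dim Q_2\geq1$.} Let $U_j\subset S^*Q_1$ be the escaping sets
found above. For $k\geq1$ put
\[
U_{j,k}=\Big\{(\xi_1,\xi_2)\in S^*Q\ :\
\tfrac1{k+1}<|\xi_1|<\tfrac1k,\ \ \xi_1/|\xi_1|\in U_j\Big\}.
\]
These sets are open, invariant and disjoint, and their union has full
measure. The map $(\xi_1,\xi_2)\mapsto\xi_1/|\xi_1|$ is smooth near the
closure of $U_{j,k}$. For small $\delta$, it sends a $(\delta,T)$-cycle in
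$U_{j,k}$ to a $(C_k\delta,T/(k+1))$-cycle in $U_j$, where $C_k$ is
independent of the cycle. The two cycles have homotopic projections to
$Q_1$. Hence $U_{j,k}$ is escaping.

Finally, fix unit covectors $\xi_1$ and $\xi_2$, and let $0<c<1$. The orbit
of $(c\,\xi_1,\sqrt{1-c^2}\,\xi_2)$ can close only if both $\xi_i$ are
periodic and $c/\sqrt{1-c^2}$ is a rational multiple of the ratio of their
periods. This leaves countably many values of $c$. By Fubini's theorem, the
periodic points form a null set.
\end{pf}

\section{Capacities of systolically convex domains}

The {\bf Gromov width} $c_G(X)$ is the supremum of the numbers $a$ for
which $B(a)$ embeds symplectically in the interior of $X$. To define the
{\bf Hofer--Zehnder capacity} $c_{HZ}(X)$, consider non-negative
Hamiltonians with compact support in the interior of $X$, which equal their
maximum on a non-empty open set and have no non-constant periodic orbit of
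period at most $1$. Then $c_{HZ}(X)$ is the supremum of their maxima. Both
are ball-normalized capacities, that is, they take the value $a$ on $B(a)$
and on the cylinder $\{\pi|z_1|^2\leq a\}$; see \cite{HZ}. The following
estimates are standard.

\begin{lemma}\label{lem:cap}
A fibrewise star-shaped domain $X\subset T^*\T^2$ satisfies
\[
c_G(X)^2\leq\vol(\partial X),\qquad c_{HZ}(X)\geq\sys(\partial X).
\]
\end{lemma}

\begin{pf}
Let $\omega=dp\wedge dq$. By Stokes' theorem
$\int_X\omega^2=\vol(\partial X)$, while the corresponding integral over
$B(a)$ is $a^2$. This gives the first inequality.

Let $r$ be the fibrewise positively homogeneous function of degree one which
equals $1$ on $\partial X$. Consider a Hamiltonian $k(r)$, where $k$ is
non-increasing, constant near $0$, zero near $1$, and
$|k'|<\sys(\partial X)$. On each level of $r$ its flow is conjugate to the
Reeb flow of $\partial X$, run at speed $|k'|$ in one direction or the
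other. So its non-constant closed orbits have period greater than $1$. The
value $k(0)$ can be taken arbitrarily close to $\sys(\partial X)$.
\end{pf}

Zhang and Zhu \cite{ZZ} found a domain on which two ball-normalized
capacities differ, but it is not systolically convex. We make the domains
of Theorem~\ref{thm:A} systolically convex by adding a very short orbit.

\begin{theorem}\label{thm:cap}
For every $\epsilon>0$ there is a fibrewise star-shaped domain
$X'\subset T^*\T^2$ with hypertight boundary such that
\[
\rho(\partial X')\leq\tfrac14,\qquad c_{HZ}(X')\geq1,\qquad
c_G(X')<\epsilon .
\]
\end{theorem}

\begin{pf}
Take the flat torus $\T^2=\R^2/\Z^2$, so that $S^*\T^2=\T^2\times S^1$.
Apply Corollary~\ref{cor:free} with $L=1$, a small $v$, and the escaping
sets $\T^2\times O_j$ of Proposition~\ref{prop:geod}. We get a domain
$X=X_f$ with hypertight boundary, $\sys(\partial X)=1$ and
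$\vol(\partial X)=v$. Only finitely many arcs $O_j$ are used, and they have
disjoint closures. Hence $f=1$ on $\T^2\times I$ for some open arc
$I\subset S^1$.

Choose $\xi_0\in I$ of irrational slope, and put $p_0=\frac32\xi_0$. The
numbers $\langle w,p_0\rangle$, $w\in\Z^2$, are dense in $\R$. So there is
a primitive vector $w\in\Z^2$ with
\[
0<\langle w,p_0\rangle<\tfrac12\sqrt v .
\]
Choose a smooth function $b:I\to[1,2]$, equal to $1$ near the ends of $I$,
such that the curve $\{b(\xi)\xi\}$ passes through $p_0$ with outward
normal $w$. This only prescribes $b(\xi_0)=3/2$ and $b'(\xi_0)$, and it is
possible because $\langle w,p_0\rangle>0$. Replace $f$ by $b$ on
$\T^2\times I$, and let $X'\supset X$ be the resulting domain.

Let $p$ be a point of the new curve, with outward normal $\nu$. The Reeb
flow preserves the torus $\T^2\times\{p\}$, and translates it with velocity
$\nu/\langle\nu,p\rangle$. Its closed orbits on these tori are not
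contractible, and the remaining orbits are those of $\partial X$. Thus
$\partial X'$ is hypertight.

On $\T^2\times\{p_0\}$ the orbits are closed, with period
$\langle w,p_0\rangle$. Since $1\leq b\leq2$, we also have
$v\leq\vol(\partial X')\leq4v$. Therefore $\rho(\partial X')\leq1/4$. By
Lemma~\ref{lem:cap} and monotonicity,
\[
c_{HZ}(X')\geq c_{HZ}(X)\geq1,\qquad c_G(X')\leq2\sqrt v .
\]
It remains to take $v<\epsilon^2/4$.
\end{pf}

\section{Appendix on long flow boxes}\label{sec:app}

Here we prove Proposition~\ref{prop:boxes}. The first step is the classical
representation of an aperiodic flow as a flow under a function, which goes
back to Ambrose \cite{Am}. We include it because the base has to lie on
smooth transversals. We use twice the fact that a local diffeomorphism
which is injective on a compact set is injective on a neighbourhood of that
set.

\medskip
{\bf Step 1: a cross-section with long return time.}
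Put $S=T+1$. Let $N\subset U$ be the set of non-periodic points. It is an
invariant Borel set of full measure in $U$. Each point of $N$ lies on an
open $2n$-disc $D\subset U$, transverse to the flow, such that
$(t,z)\mapsto\phi_t(z)$ is injective on $[-S,S]\times D$. The form
$d\alpha|_D$ is symplectic, and we may assume that $D$ is a Darboux chart.

Choose countably many such discs $D_k$, so that the open sets
$\phi_{(-1,1)}(D_k)$ cover $N$. Define disjoint Borel sets inductively by
\[
E_k=(D_k\cap N)\setminus\phi_{[-S,S]}(E_1\cup\dots\cup E_{k-1}),
\qquad E=\bigcup_k E_k .
\]
Two distinct points of $E$ on the same orbit are more than $S$ apart in
time, and every point of $N$ is within time $S+1$ of $E$. So the first
return time is a Borel function $r:E\to(S,2S+2]$, and
$(t,e)\mapsto\phi_t(e)$ is a bijection from $\{0\leq t<r(e)\}$ onto $N$.

On $\R\times D_k$ the map $(t,z)\mapsto\phi_t(z)$ is a local diffeomorphism,
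and it pulls $\alpha$ back to $dt+\alpha|_{D_k}$. Let $\mu$ be the measure
given by $(d\alpha)^n$ on each disc. Then
\begin{equation}\label{eq:kac}
\vol(U)=\int_E r\,d\mu .
\end{equation}
In particular $\mu(E)$ is finite.

\medskip
{\bf Step 2: finitely many open columns.}
Let $0<\theta<1/3$. Partition $E$ into the sets
\[
E_{k,j}=\{e\in E_k\ :\ j\theta<r(e)\leq(j+1)\theta\}.
\]
By inner regularity, there are finitely many non-empty compact sets
$C_i\subset E_{k(i),j(i)}$, lying in distinct members of the partition,
with $\sum\mu(C_i)>\mu(E)-\theta$. Put $\tau_i=j(i)\theta$. Then
$\tau_i-2\theta>S-3\theta>T$, and \eqref{eq:kac} gives
\begin{equation}\label{eq:columns}
\sum_i(\tau_i-2\theta)\,\mu(C_i)\ \geq\
\vol(U)-(2S+2)\theta-3\theta\mu(E).
\end{equation}
Since $\tau_i<r$ on $C_i$, the flow map is injective on the compact set
$\bigsqcup_i[0,\tau_i]\times C_i$. Hence it is injective on
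$\bigsqcup_i[0,\tau_i]\times W_i$, for some open neighbourhoods
$W_i\subset D_{k(i)}$ of $C_i$ of finite measure.

\medskip
{\bf Step 3: standard coordinates.}
Let $B\subset W_i$ be a closed round ball in the Darboux chart $D_{k(i)}$,
and translate the coordinates to its centre. Then
$\alpha|_B=\lambda+d\psi$ for a function $\psi$ with $\psi(0)=0$. If $B$ is
small, then $|\psi|<\theta$, and we can consider the map
\[
[0,\tau_i-2\theta]\times B\longrightarrow U,\qquad
(t,z)\longmapsto\phi_{t+\theta-\psi(z)}(z).
\]
It is an embedding with image in $\phi_{[0,\tau_i]}(B)$. It pulls $\alpha$
back to
\[
d(t+\theta-\psi)+\lambda+d\psi=dt+\lambda .
\]
So it is a box of length greater than $T$ and of volume
$(\tau_i-2\theta)\mu(B)$. For small $B$, its bottom has diameter less than
$\delta$.

All sufficiently small balls about any point of $W_i$ have these
properties. By Vitali's theorem, finitely many disjoint such balls cover
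$W_i$ up to an arbitrarily small measure. By Step 2, the resulting boxes,
taken for all $i$, are pairwise disjoint. By \eqref{eq:columns}, their
total volume exceeds $\vol(U)-\eta$ once $\theta$ and the uncovered
measures are small enough. \hfill$\blacksquare$

\end{document}
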